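\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\TT}{{\cal T}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bs}{{\bf s}}
\def\d{{\rm d}}
\def\Ga{{\rm Gamma}}
\def\cq{\hfill$\square$\medskip}
\def\proof{\noindent{\bf Proof. }}
\def\rem{\noindent{\bf Remark. }}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Self-similar fragmentations derived from random trees:\\ beyond the stable case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which random real trees break into independent rescaled copies of themselves under Poissonian cutting. The known examples are the Brownian tree cut along its skeleton (Aldous and Pitman) and the stable trees cut at their hubs (Miermont). We show that they are the case $k=2$ of a family indexed by an integer $k\geq2$ and a real $\beta\in[1/k,1)$. Each member gives a self-similar fragmentation of index $\beta$, whose dislocation measure we compute. We then solve the problem completely for cuts driven by the length measure. The index must be the inverse of an integer $k$, and the tree must be a segment ($k=1$) or the $k$-ary tree of Haas and Stephenson. The fragmentation of the latter has the dislocation measure of Ford's model with parameter $1-1/k$.
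\end{abstract}

\noindent{\bf A.M.S. Classification. }60J25, 60J80, 60G18.

\section{Introduction}

This paper is about random trees whose law is reproduced in their fragments when they are cut at random. By a {\em tree} we mean a complete separable real tree $(\TT,d)$ with a root $\rho$ and a finite {\em mass measure} $\mu$, such that the paths $[[\rho,x]]$, $x\in{\rm supp}\,\mu$, have a dense union. The {\em skeleton} is the union of the open paths $]]\rho,x[[$, $x\in\TT$. The fringe subtree at $v$ is $\TT_v=\{x:v\in[[\rho,x]]\}$; it has positive mass when $v$ is in the skeleton. A {\em cut measure} is a measure $\ell$ on the skeleton that is finite on every path. The basic example is the length measure.

Let cuts fall according to a Poisson measure with intensity $\ell(\d v)\d t$. The {\em fragments} at time $t$ are the connected components left when the cuts made so far are removed. A fragment inherits $d,\mu,\ell$, and is rooted at the point of its closure nearest to $\rho$. Let $C_0(t)$ be the fragment containing $\rho$, and let $C_1(t),C_2(t),\ldots$ be the other fragments of positive mass, in decreasing order of mass with ties broken at random. Write $M_i(t)=\mu(C_i(t))$, and let $F(t)$ be the ranked sequence of all these masses. Given $\beta,\theta>0$, we write $a\odot\TT$ for the tree obtained by multiplying $\mu$ by $a$, $\ell$ by $a^\beta$ and $d$ by $a^\theta$.

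\begin{defn}\label{def}
A random tree $\TT$ of mass $1$, equipped with a cut measure, is {\em self-similar under cutting} with exponents $(\beta,\theta)$ if, for every $t>0$, one has $\sum_{i\geq0}M_i(t)=1$ a.s., and given $(M_i(t),i\geq0)$ the trees $M_i(t)^{-1}\odot C_i(t)$ with $M_i(t)>0$ are independent copies of $\TT$.
\end{defn}

This is the mechanism that makes $F$ a self-similar fragmentation of index $\beta$ in the sense of Bertoin \cite{Ber}. The law of such a process is described by $\beta$, an erosion coefficient and a {\em dislocation measure} $\nu$ on $S=\{\bs:s_1\geq s_2\geq\ldots\geq0,\ \sum s_i\leq1\}$. A mass $a$ splits into the masses $a\bs$ at rate $a^\beta\nu(\d\bs)$.

Aldous and Pitman \cite{AP} found the first non-trivial example, the Brownian tree with its length measure, for which $\beta=\theta=1/2$. Miermont \cite{M2} looked for a generalization among the stable trees of index $\alpha\in(1,2)$. He observed that the length measure fails there, and he obtained self-similarity with $\beta=1/\alpha$ by cutting the hubs at rates given by their widths. Abraham and Delmas \cite{AD} extended this to L\'evy trees, at the price of self-similarity. Apart from the segment, for which $\beta=\theta=1$, we know of no other example in the literature. One could therefore expect that indices below $1/2$ are impossible, and that the length measure works for no branching tree but the Brownian one. Our first result shows that both expectations are wrong. Let
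\begin{equation}\label{u}
u_{\beta,\theta}(\d x)=\frac{1}{\Gamma(1+\beta)}\,x^{\beta-2}(1-x)^{\theta-1}\big(\theta x+(1-\beta)(1-x)\big)\,\d x,\qquad 0<x<1.
\end{equation}

\begin{thm}\label{T1}
Let $k\geq2$ be an integer, $\beta\in[1/k,1)$ and $\theta=(1-\beta)/(k-1)$. The compact random tree $\TT_{k,\beta}$ constructed in Sect.\ \ref{trees} is self-similar under cutting with exponents $(\beta,\theta)$. Its cut measure is the length measure if $\beta=1/k$, and is carried by the branchpoints otherwise.

The process $F$ is a self-similar fragmentation with index $\beta$ and no erosion. Its dislocation measure $\nu_{k,\beta}$ is the distribution, under $u_{\beta,\theta}(\d x)\otimes P$, of the ranked sequence formed by
$$1-x,\qquad xB,\qquad x(1-B)P_jD_{j,l}\quad(j\geq1,\ 1\leq l\leq k-1).$$
Here $B$ is ${\rm Beta}(\theta,\beta-\theta)$, $(P_j)$ is Poisson--Dirichlet $(\beta,\beta-\theta)$, each $(D_{j,l})_l$ is ${\rm Dirichlet}(\theta,\ldots,\theta)$, and all are independent. When $\beta=1/k$ we set $B=1$.
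\end{thm}

The case $k=2$ gives back the Brownian and stable trees, and $\nu_{2,1/\alpha}$ is the measure $\nu_\alpha$ of \cite{M2}. The measures $\nu_{k,\beta}$ are pairwise non-proportional. So every index in $(0,1)$ is attained by infinitely many different fragmentations.

The tree $\TT_{k,1/k}$ is the scaling limit of the $k$-ary growing trees of Haas and Stephenson \cite{HS}. For this tree the dislocations are binary. Symmetrizing (\ref{u}) gives, with $a=1-1/k$ and $1/2\leq x<1$,
$$\nu_{k,1/k}(s_1\in\d x)=\frac{a\,(x(1-x))^{-a-1}+(2-4a)(x(1-x))^{-a}}{\Gamma(1+1/k)}\,\d x .$$
Up to a constant, this is the dislocation measure of the scaling limit of Ford's model with parameter $a$ \cite{Ford,HMPW}.

This extends the duality of \cite{M1,M2} between cutting and splitting at heights. The {\em cut-tree} of \cite{BM,ADG} is the genealogical tree of $F$ when the clock of each fragment runs at a speed equal to its mass. This time-change keeps $\nu$ and replaces the index $\beta$ by $\beta-1$ \cite{Ber}. Hence, up to a scale factor, {\em the cut-tree of the $k$-ary tree is Ford's tree with parameter $1-1/k$}. The fact that the Brownian tree has the law of its own cut-tree \cite{BM} is the case $k=2$.

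Our second result says that, for the cutting device of Aldous and Pitman, the list is now complete. Let $\TT_{1,1}$ be the segment $[0,1]$, rooted at $0$, with Lebesgue measure as mass measure and cut measure.

\begin{thm}\label{T2}
Let $\TT$ be a random tree that is not a.s.\ a point, and take for $\ell$ its length measure. Suppose that $\TT$ is self-similar under cutting with exponents $\beta=\theta>0$. Then $\beta=1/k$ for some integer $k\geq1$, and $\TT$ has the law of $\TT_{k,1/k}$ with distances multiplied by a constant.
\end{thm}

No compactness, moment, regularity or branching assumption is made. The theorem applies to any diffuse cut measure, since such a measure can be used as the metric. The quantization of the index comes from positivity. For every $\beta\in(0,1]$ the equations that express self-similarity determine a candidate for the intensity of $j$ cuts, none of which lies above another. This candidate is non-negative for all $j$ only if $1/\beta$ is an integer.

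The closest rigidity result we know is that of Haas, Pitman and Winkel \cite{HPW}: among self-similar fragmentation trees, only the stable ones are invariant under uniform re-rooting. For finite simply generated trees, the families preserved by cutting an edge are the ``very simple'' ones, see \cite{FKP}. We do not know whether Theorem \ref{T1} exhausts the solutions whose cut measure has atoms. Nor do we treat the weaker hypothesis in which only the masses are assumed self-similar.

Our construction is a line-breaking construction in the tradition of \cite{Ald,DW,GH}, built from the strings of beads of \cite{PW}; see \cite{RW,Sen} for general frameworks. The proof of self-similarity rests on the idea of \cite{M2} that removing marked jumps is an exponential change of measure. The recursion used for Theorem \ref{T2} is the grafting rule of the free pre-Lie algebra \cite{CL}, and its coefficients belong to a known family of pre-Lie structures on the Witt algebra \cite{KCB}. No result on these algebras is needed.

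Sect.\ \ref{facts} collects facts about subordinators, and Sect.\ \ref{trees} constructs the trees. Theorem \ref{T1} is proved in Sect.\ \ref{study} and Theorem \ref{T2} in Sect.\ \ref{converse}.

\section{Some facts about subordinators}\label{facts}

\subsection{Gamma variables}

We write $\Ga(a,r)$ for the gamma law with shape $a$ and rate $r$. We use two known facts.

\medskip
\noindent{\bf (G1)} Consider a Poisson process on $(r_0,\infty)$ whose rate $\Lambda$ is random with law $\Ga(a,r_0)$. Given its past up to time $r$, containing $n$ points, $\Lambda$ has law $\Ga(a+n,r)$ by Bayes' formula. The process is thus the Markov counting process that jumps from $n$ to $n+1$ at rate $(a+n)/r$.

\medskip
\noindent{\bf (G2)} \cite[Proposition 21]{PY} Let $0<\beta<1$ and $\eta,s>0$. Run a subordinator with no drift and L\'evy measure $\beta x^{-1-\beta}e^{-sx}\d x/\Gamma(1-\beta)$ up to an independent $\Ga(\eta/\beta,s^\beta)$ time. Its final value is $\Ga(\eta,s)$. It is independent of the ranked normalized jumps, which are Poisson--Dirichlet $(\beta,\eta)$.

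\subsection{Lines}

Fix $\kappa\in(0,1]$. A {\em line with parameter $r>0$} is a segment $[0,\zeta]$ with the measure $\ell=\d\sigma$. Here $\sigma$ is a subordinator with Laplace exponent $\lambda\mapsto(r+\lambda)^\kappa-r^\kappa$, and $\zeta$ is an independent exponential variable with rate $r^\kappa$. If $\kappa=1$, then $\ell$ is Lebesgue measure. If $\kappa<1$, then $\ell$ is atomic, and the atoms have intensity
$$\Pi_r(\d w)=\frac{\kappa}{\Gamma(1-\kappa)}\,w^{-1-\kappa}e^{-rw}\,\d w$$
per unit length. Let $\Lambda=\sigma_\zeta$. The {\em normalized line} is obtained by dividing $\ell$ by $\Lambda$ and distances by $\Lambda^\kappa$.

\begin{lmm}\label{norm}
$\Lambda$ is $\Ga(\kappa,r)$. The normalized line is independent of $\Lambda$, and its law does not depend on $r$.
\end{lmm}

\proof
The last claim follows from scaling. By the Esscher transform, the law of a line with parameter $r$ is $r^\kappa e^{-r\Lambda}$ times a $\sigma$-finite measure that does not depend on $r$. So for a bounded function $G$ of the normalized line,
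$$E_r[Ge^{-\lambda\Lambda}]=\Big(\frac r{r+\lambda}\Big)^\kappa E_{r+\lambda}[G]=\Big(\frac r{r+\lambda}\Big)^\kappa E_r[G].$$
This gives the other two claims.\cq

\begin{lmm}\label{cutline}
Cut a line with parameter $r$ at the points of a Poisson measure with intensity $t\ell$. The line is divided into finitely many pieces. The number of cut points and their $\ell$-masses have a law depending only on $(r,t)$. Given these, the pieces are independent lines with parameter $r+t$.
\end{lmm}

\proof
If $\kappa<1$, an atom $w$ is spared with probability $e^{-tw}$. The spared atoms have intensity $\Pi_{r+t}$. The others form an independent Poisson process with total rate $\int(1-e^{-tw})\Pi_r(\d w)=(r+t)^\kappa-r^\kappa$ per unit length. If $\kappa=1$, the cuts have the same rate, which then equals $t$. In both cases a piece ends at rate $(r+t)^\kappa$. The cause of its end (a cut of given mass, or the end of the line) is independent of the piece. We conclude by the lack of memory.\cq

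\begin{lmm}\label{palmline}
For a line with parameter $r$, consider the part before $v$, the mass $\ell(\{v\})$ and the part after $v$. Under the measure $E\int\ell(\d v)$, their distribution is $\kappa/r$ times the law of $(I',w,I'')$. These three variables are independent, $I'$ and $I''$ are lines with parameter $r$, and $w$ is $\Ga(1-\kappa,r)$, with $w=0$ if $\kappa=1$.
\end{lmm}

\proof
This is the Palm formula for the atoms of $\sigma$, combined with the lack of memory of $\zeta$. The total mass is $E[\Lambda]=\kappa/r$, and $w\Pi_r(\d w)$ is proportional to $\Ga(1-\kappa,r)$. For $\kappa=1$ only the lack of memory is needed.\cq

\section{The trees $\TT_{k,\beta}$}\label{trees}

\subsection{The space of trees}\label{space}

We look at trees through samples, as in the Gromov--Prokhorov topology \cite{GPW}. Let $U_1,U_2,\ldots$ be independent with law $\mu/\mu(\TT)$, and let $U_i\wedge U_j$ be the most recent common ancestor of $U_i$ and $U_j$. Put
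$$A_{ij}=\big(d(\rho,b),\ \ell([[\rho,b]]),\ \ell(\{b\})\big),\qquad b=U_i\wedge U_j .$$
We identify a tree with its mass and the law of the array $A$, and convergence of trees means convergence of these two objects. They determine $(\TT,d,\rho,\mu)$ and the law of $F$. In particular a fragment is identified with the part spanned by its mass, and all trees of mass zero are identified.

A {\em polynomial} of degree $n\geq0$ is a function $\langle G,\TT\rangle=\int G((A_{ij})_{i,j\leq n})\,\d\mu^{\otimes n}$. On trees of mass at most $1$, the polynomials with $G$ bounded and continuous are bounded and continuous, are stable under products, and separate points. They therefore determine finite measures.

\subsection{Construction}

Fix $k,\beta,\theta$ as in Theorem \ref{T1}, and set $\kappa=\theta/\beta\in(0,1]$. Note that
\begin{equation}\label{rel}
(k-1)\kappa+1=1/\beta .
\end{equation}
Start with one line, born at date $r_0>0$. The rules are as follows.
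\begin{quote}
A line born at date $r$ has parameter $r$. It receives {\em arrivals} $(v,r')$ according to a Poisson measure with intensity $\ell(\d v)\d r'$ on the set $r'>r$. At each arrival, $k-1$ independent lines born at date $r'$ are grafted at $v$ by their origins.
\end{quote}
Let $\bT_{r_0}$ be the completion of the union of all the lines, rooted at the origin of the first one. Let $\ell$ be the sum of the measures of the lines. The lines form a branching process. For a line $i$ we write $|i|$ for its generation, $r_i$ for its date, $\zeta_i$ for its length and $\Lambda_i$ for its $\ell$-mass. Let $B_i(r)$ be the number of arrivals on $i$ up to date $r$, and $N_i(r)$ the number of arrivals on $i$ and its descendants. We drop the index of $N_i$ for the first line.

\begin{prp}\label{constr}
{\rm (i)} The limits $W_i=\lim_{r\to\infty}r^{-1/\beta}N_i(r)$ exist a.s. The limit $W$ for the first line is $\Ga(\theta,r_0^{1/\beta})$. Given $W$, the dates of the arrivals, raised to the power $1/\beta$, form a Poisson process of rate $W$ on $(r_0^{1/\beta},\infty)$.

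{\rm (ii)} A.s.\ $\bT_{r_0}$ is compact and $\ell$ is finite on paths. There is a unique measure $\mu$ on $\bT_{r_0}$ that does not charge the lines and gives mass $W_i$ to the subtree generated by $i$, for every $i$. It has full support.

{\rm (iii)} The normalized tree $W^{-1}\odot\bT_{r_0}$ is independent of the sequence of dates of the arrivals, and its law does not depend on $r_0$.
\end{prp}

We define $\TT_{k,\beta}=W^{-1}\odot\bT_{r_0}$.

\medskip
\proof
(i) By Lemma \ref{norm} and (G1), the counts $(B_i)$ form a Markov jump process in which each line already born is hit at rate $(\kappa+B_i(r))/r$. After $N$ arrivals there are $1+(k-1)N$ lines. By (\ref{rel}), the total rate is then $(\theta+N)/(\beta r)$. In the time scale $s=r^{1/\beta}$, the process $N$ thus jumps at rate $(\theta+N)/s$. The claims on $W$ follow from (G1). They apply to every line $i$, given $r_i$.

(ii) A line born at $r$ has children at rate $(k-1)\kappa/r$ on average. So for $q>1$,
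\begin{equation}\label{gen}
E\sum_{|i|=g}r_i^{-q}=r_0^{-q}\Big(\frac{1/\beta-1}{q-1}\Big)^g ,
\end{equation}
which decays geometrically in $g$ when $q>1/\beta$. Given $r_i$, the $p$-th moments of $\zeta_i$ and $\Lambda_i$ are constants times $r_i^{-p\kappa}$ and $r_i^{-p}$. Take $p>1/(\beta\kappa)$. Then $\max_{|i|=g}\zeta_i$ and $\max_{|i|=g}\Lambda_i$ are a.s.\ summable in $g$, and each generation has finitely many lines longer than any given $\varepsilon>0$. This gives compactness and the finiteness of $\ell$ on paths. The points outside the lines correspond bijectively to the infinite sequences of lines, each a child of the previous one.

By Fatou's lemma, $W_i$ is at least the sum of $W_j$ over the children $j$ of $i$. The two sides have the same mean, by (\ref{gen}) with $q=1/\beta$. So they are a.s.\ equal, and Kolmogorov's theorem gives the measure $\mu$ on infinite sequences. It has full support because the arrivals are dense on every line.

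(iii) The total jump rate found in (i) depends only on $N$ and $r$. The line that is hit is chosen with probability proportional to $\kappa+B_i$. Hence the jump chain of $(B_i)$ is independent of the dates, and its law does not depend on $r_0$. By Lemma \ref{norm}, the normalized lines are independent of the counts, and so are the positions of the arrivals on them, which are independent samples from $\ell/\Lambda_i$. Finally
$$\frac{\Lambda_i}{W^\beta}=\lim_{r\to\infty}\frac{B_i(r)}{N(r)^\beta},\qquad \frac{W_i}{W}=\lim_{r\to\infty}\frac{N_i(r)}{N(r)}$$
are functions of the jump chain. Since $\kappa\beta=\theta$, these data determine $W^{-1}\odot\bT_{r_0}$.\cq

If $\beta=1/k$, then $\kappa=1$ and $\ell$ is the length measure. Otherwise $\ell$ is atomic, and each atom receives infinitely many arrivals, so it is a branchpoint.

\medskip
\rem
Consider the combinatorial tree formed by the first $n$ arrivals. When $\kappa=1$, it grows by choosing an edge uniformly and grafting $k-1$ leaves in its middle. This is the algorithm of \cite{HS}, and R\'emy's algorithm for $k=2$. By the law of large numbers on each line, graph distances divided by $n^{1/k}$ converge to the distances of $\TT_{k,1/k}$. When $\kappa<1$, the arrivals on a line follow the ordered Chinese restaurant process of \cite{PW}. Each edge then has weight $\kappa$, and a vertex that has received $b$ arrivals has weight $b-\kappa$. For $k=2$ this is Marchal's algorithm \cite{Mar} for the stable tree of index $1+\kappa=1/\beta$. These identifications are not used in the proofs.

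\section{Study of $F$}\label{study}

\subsection{Self-similarity}

Cut $\bT_1$ at rate $t$. Each line is divided into pieces, and we give a piece the date of its line. The first piece of a line is called {\em initial}. The {\em tail} of a line consists of the number of its cut points and the dates of the arrivals at each of them. By Lemma \ref{cutline}, the tail has a law depending only on the date of the line. Given the tail, the pieces, with the arrivals they receive, are independent.

Given a piece $p$, keep the initial pieces of the lines grafted on $p$, then the initial pieces of the lines grafted on those, and so on. Call $C(p)$ the resulting tree. A piece of date $r$ is a line with parameter $r+t$, and it receives arrivals at rate $\ell(\d v)\d r'$ for $r'>r$. Therefore:
\begin{equation}\label{shift}
\mbox{if $p$ has date $r$, adding $t$ to all dates turns $C(p)$ into a copy of $\bT_{r+t}$.}
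\end{equation}
Call $p$ a {\em founder} if it starts at $\rho$ or at a cut point. Every path carries finitely many cuts, so the fragments are the trees $C(p)$ with $p$ a founder. By (\ref{shift}) and Proposition \ref{constr}, each fragment $C$ has a mass measure $\mu^C$ of its own.

\begin{lmm}\label{mass}
A.s., $\mu^C$ is the restriction of $\mu$ to $C$ for every fragment $C$, and the fragments carry all the mass.
\end{lmm}

\proof
For a line $j$ with initial piece $p$, let $W^t_j$ be the mass given to $C(p)$ by (\ref{shift}). It is the limit of $r^{-1/\beta}$ times the number of arrivals in $C(p)$ up to date $r$, so $W_j^t\leq W_j$. It follows that $\mu^C\leq\mu|_C$ for every $C$. Moreover
$$E[W_j-W^t_j\mid r_j]=\theta\big(r_j^{-1/\beta}-(r_j+t)^{-1/\beta}\big)\leq\kappa t\,r_j^{-1-1/\beta}.$$
By (\ref{gen}), $\sum_{|j|=g}W_j^t$ converges a.s.\ to $W$ as $g\to\infty$. The subtrees counted in this sum are disjoint parts of fragments, so $\sum_C\mu^C(C)\geq W$. This forces equality everywhere.\cq

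\begin{lmm}\label{iid}
Given the masses of all the fragments of $\bT_1$, with the root fragment distinguished, the normalized fragments are independent copies of $\TT_{k,\beta}$.
\end{lmm}

\proof
Say that a line belongs to a fragment if its initial piece does. List the lines belonging to a fragment by date, and by rank within an arrival. Each of them produces founders, namely its non-initial pieces and the initial pieces of the lines grafted at its cut points. Call the corresponding fragments {\em children} of the given one. Every fragment descends from the root fragment.

The number and the dates of the founders of the children depend only on the dates of the parent and on the tails of its lines. The tails, in turn, depend on the parent only through its dates. By (\ref{shift}) and Proposition \ref{constr} (iii), we may therefore generate the fragments in two stages. First, generation after generation, draw for each founder of date $r$ the sequence of dates of a copy of $\bT_{r+t}$, and then the tails. Second, draw the normalized fragments independently, with the law of $\TT_{k,\beta}$. The masses are determined at the first stage, by Proposition \ref{constr} (i) and Lemma \ref{mass}.\cq

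\begin{lmm}\label{ss}
The tree $\TT_{k,\beta}$ is self-similar under cutting, and $F$ is a self-similar fragmentation with index $\beta$ and no erosion.
\end{lmm}

\proof
Cutting $\bT_1=W\odot\TT_{k,\beta}$ at rate $1$ amounts to cutting $\TT_{k,\beta}$ at the independent rate $W^\beta$. The variable $W$ is the sum of the masses of the fragments, and it has a positive density on $(0,\infty)$. Conditioning on $W$ in Lemma \ref{iid} shows that the property in Definition \ref{def} holds for Lebesgue-almost every $t$.

Now fix any $t>0$, and take $t_n\downarrow t$ at which the property holds. List the non-root fragments in the order in which they are visited by a sample $U_1,U_2,\ldots$. Given the masses, this order is independent of the normalized fragments, so the property can be stated with this listing. A subtree spanned by the root and finitely many points has finite $\ell$-measure. It thus receives no cut during $(t,t_n]$ when $n$ is large. Hence each listed fragment at time $t_n$ eventually has the same root as the corresponding fragment at time $t$, and increases to it up to a $\mu$-null set. The masses and the normalized fragments converge a.s.\ in the sense of Sect.\ \ref{space}, and independence passes to the limit. The masses sum to $1$ at time $t$ because they do at time $t_n$.

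The cuts made after time $t$ form independent Poisson measures on the fragments, and cutting $a\odot\TT$ at rate $t'$ amounts to cutting $\TT$ at rate $a^\beta t'$. Applying Definition \ref{def} successively at times $t_1<\ldots<t_m$ shows that the normalized fragments at time $t_m$ are independent copies of the tree, given the masses at all these times. This is the Markov and self-similar fragmentation property of $F$. Continuity in probability follows from the sampling argument above, and there is no erosion since no mass is lost.\cq

\subsection{Splitting rates and dislocation measure}

For $v$ in the skeleton, let $\bs(v)$ be the ranked masses of the components of $\TT_{k,\beta}\setminus\{v\}$. Following \cite{AP,M2}, define the {\em splitting rate} by $\varrho(G)=E\int\ell(\d v)G(\bs(v))$.

\begin{lmm}\label{rate}
One has $\varrho=\nu_{k,\beta}$. In this description, $x$ is the mass above $v$.
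\end{lmm}

\proof
Work with $\bT_1$, and apply Lemma \ref{palmline} to each line. Under $E\int\ell(\d v)$, the part of the tree not above $v$ is a copy of $\bT_1$ with a distinguished line $i$ ending at $v$, weighted by $\kappa/r_i$. Given this part, the trees above $v$ are as follows. There is one copy of $\bT_{r_i}$, which continues the line. There are also $k-1$ copies of $\bT_{r'}$ for each point $r'$ of a Poisson process of rate $w$ on $(r_i,\infty)$, where $w$ is $\Ga(1-\kappa,r_i)$. All these trees are conditionally independent. Their own masses agree with $\mu$, by the additivity of the $W_j$.

Put $s=r_i^{1/\beta}$. The continuation has mass $\Ga(\theta,s)$. The $k-1$ trees born at $r'=(s')^\beta$ have total mass $\Ga(1-\beta,s')$, shared according to an independent ${\rm Dirichlet}(\theta,\ldots,\theta)$ vector. Given $w$, these totals form a Poisson process with intensity
$$w\int_s^\infty\beta(s')^{\beta-1}\,\frac{(s')^{1-\beta}x^{-\beta}e^{-s'x}}{\Gamma(1-\beta)}\,\d s'\ \d x=\frac{w\beta}{\Gamma(1-\beta)}\,x^{-1-\beta}e^{-sx}\,\d x .$$
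By (G2) with $\eta=\beta(1-\kappa)=\beta-\theta$, their sum is $\Ga(\beta-\theta,s)$, and their proportions are an independent Poisson--Dirichlet $(\beta,\beta-\theta)$ sequence. So the total mass $z$ above $v$ is $\Ga(\beta,s)$. It is shared in the proportions $B$ and $(1-B)P_jD_{j,l}$, independently of $z$, of $s$ and of the lower part.

The mass $y$ of the lower part is $\Ga(\theta,1)$. Given $y$, this part has one line with $s=1$, and $k-1$ lines for each point $s$ of a Poisson process of rate $y$ on $(1,\infty)$. The weight $\kappa s^{-\beta}$ times the $\Ga(\beta,s)$ density is $\kappa z^{\beta-1}e^{-sz}/\Gamma(\beta)$. Summing over the lines, $(y,z)$ has density
$$\frac{y^{\theta-1}e^{-y}}{\Gamma(\theta)}\cdot\frac{\kappa z^{\beta-1}e^{-z}}{\Gamma(\beta)}\Big(1+\frac{(k-1)y}{z}\Big).$$
In the variables $W=y+z$ and $x=z/W$, this measure is
$$\frac{W^{\theta-1}e^{-W}}{\Gamma(\theta)}\,W^\beta\,\d W\ u_{\beta,\theta}(\d x).$$
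The factor $W^\beta$ is the scaling of $\ell$, and the lemma follows since $W$ is independent of $\TT_{k,\beta}$.\cq

\noindent{\bf Proof of Theorem \ref{T1}. }
It remains to identify $\varrho$ with the dislocation measure $\nu$ of $F$. We use the following fact from \cite{MS}, recalled in \cite[Sect.\ 4.2]{M2}. For a self-similar fragmentation with non-negative index and no erosion, $t^{-1}E[G(F(t))]\to\nu(G)$ as $t\downarrow0$, whenever $G$ is continuous on $S$ and vanishes near $(1,0,\ldots)$.

Let $\pi_n(\bs)=\sum_is_i^n$ and $G=(1-\pi_2)\pi_{n_1}\cdots\pi_{n_m}$, with all $n_j\geq2$. Then $E[G(F(t))]$ is the probability that two sample points are in different fragments, while each of $m$ further groups, of sizes $n_1,\ldots,n_m$, lies within one fragment. The subtree spanned by these points has an $\ell$-measure of finite mean, since
$$E\big[\ell([[\rho,U_1]])\big]=\int x\,u_{\beta,\theta}(\d x)<\infty .$$
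It thus receives two cuts before time $t$ with probability $o(t)$, and so $t^{-1}E[G(F(t))]\to\varrho(G)$. The polynomials in $\pi_2,\pi_3,\ldots$ are dense among continuous functions on the compact set $S$. Hence $t^{-1}(1-\pi_2)P(F(t)\in\cdot)$ converges weakly to $(1-\pi_2)\varrho$, and $\nu=\varrho$.\cq

\rem
The tail of $u_{\beta,\theta}$ at $x$ is $x^{\beta-1}(1-x)^\theta/\Gamma(1+\beta)$. Using this and the moments of the beta and Poisson--Dirichlet laws, one finds for $q\geq1$
$$\int\Big(1-\sum_is_i^q\Big)\nu_{k,\beta}(\d\bs)=\frac{q(q-1)(q-\theta)\,\Gamma(q+\theta)}{\beta(q-\beta)(q+\beta-1)\,\Gamma(q+\theta+\beta)} .$$
This function grows like $q^{1-\beta}$, and its largest negative pole is $-\theta$. So the measures $\nu_{k,\beta}$ are pairwise non-proportional.

\section{Cutting along the length measure}\label{converse}

In this section $\TT$ satisfies the hypotheses of Theorem \ref{T2}. Put $x_v=\mu(\TT_v)$ and $R_v=\TT\setminus\TT_v$. Let $u$ be the measure on $(0,1]$ defined by
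$$u(h)=E\int\ell(\d v)\,h(x_v).$$
Let $L=d(\rho,U_1)$, so that $E[L]=\int x\,u(\d x)>0$.

\subsection{One cut}

\begin{lmm}\label{one}
All moments of $L$ are finite. Under $E\int\ell(\d v)$, the pair $(R_v,\TT_v)$ has the distribution of $((1-x)\odot\TT',\,x\odot\TT'')$, where $x$ has distribution $u$ and $\TT',\TT''$ are independent copies of $\TT$. Moreover, for $s\geq0$ and $q=1+s\beta$,
\begin{equation}\label{two}
\frac{E[L^{s+1}]}{E[L^s]}=\int\big(1-(1-x)^q\big)\,u(\d x)=(s+1)\int x^q\,u(\d x).
\end{equation}
\end{lmm}

\proof
Given $\TT$ and $U_1$, the point $U_1$ lies in $C_0(t)$ with probability $e^{-tL}$. So Definition \ref{def} gives
\begin{equation}\label{root}
E[L^se^{-tL}]=E\int_{C_0(t)}d(\rho,z)^s\mu(\d z)=E[M_0(t)^{q}]\,E[L^s].
\end{equation}
The left side is finite, and $M_0(t)>0$ with positive probability. Hence $E[L^s]<\infty$.

Take polynomials of degrees $n\geq0$ and $m\geq1$, given by bounded continuous functions $G$ and $H$. Put $g(a)=E\langle G,a\odot\TT\rangle$ and $h(a)=E\langle H,a\odot\TT\rangle$. The cuts a.s.\ avoid the countably many branchpoints, so each cut is the root of exactly one fragment. By Definition \ref{def} and the Palm formula for the cuts,
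\begin{eqnarray*}
\frac1tE\sum_{i\geq1}g(M_0(t))h(M_i(t))&=&\frac1tE\sum_{i\geq1}\langle G,C_0(t)\rangle\langle H,C_i(t)\rangle\\
&=&E\int\ell(\d v)\,\langle Ge^{-t\Sigma},R_v\rangle\langle He^{-t\Sigma},\TT_v\rangle .
\end{eqnarray*}
Here $\Sigma$ is the length of the subtree spanned by the root and the sample. Since $E[L]<\infty$, the right side converges to $E\int\ell(\d v)\langle G,R_v\rangle\langle H,\TT_v\rangle$ as $t\downarrow0$.

Take first $G=H=1$. By convergence of moments, the finite measures
$$t^{-1}E\sum_{i\geq1}M_i(t)\,\delta_{(M_0(t),M_i(t))}$$
on $[0,1]^2$ converge weakly to the image of $x\,u(\d x)$ under $x\mapsto(1-x,x)$. For general $G$ and $H$, the functions $g(a)$ and $h(a)/a$ are continuous on $[0,1]$. Therefore
$$E\int\ell(\d v)\,\langle G,R_v\rangle\langle H,\TT_v\rangle=\int g(1-x)h(x)\,u(\d x).$$
After weighting by the mass of the upper tree, the two distributions in the statement are finite measures that agree on products of polynomials. So they are equal.

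Since $\sum_{i\geq1}M_i(t)=1-M_0(t)$, the same weak convergence gives
$$t^{-1}E[1-M_0(t)^q]\to\int(1-(1-x)^q)\,u(\d x).$$
Differentiating (\ref{root}) at $t=0$ yields the first equality in (\ref{two}). For the second, integrate first in $v$ and then use the distribution of $\TT_v$:
$$\frac{E[L^{s+1}]}{s+1}=E\int\ell(\d v)\int_{\TT_v}d(v,z)^s\mu(\d z)=E[L^s]\int x^q\,u(\d x).$$
\cq

\begin{lmm}\label{ulaw}
One has $\beta\leq1$, and $u$ is a constant multiple of $u_{\beta,\beta}$.
\end{lmm}

\proof
Let $m_n=\int x^nu(\d x)$. For integer $q=n$, (\ref{two}) reads
$$\sum_{j=1}^n(-1)^{j-1}\binom nj m_j=\Big(1+\frac{n-1}{\beta}\Big)m_n .$$
For $n\geq2$ the coefficients of $m_n$ on the two sides differ. So $m_1$ determines all the $m_n$.

Let $f(x)=x^{\beta-1}(1-x)^\beta$. Integrating by parts, the signed measure $-f'(x)\d x$ satisfies the same equations, because
$$n\int_0^1(1-x)^{n-1}f(x)\,\d x=\frac{n\Gamma(\beta)\Gamma(n+\beta)}{\Gamma(n+2\beta)}=\frac{n-1+\beta}{\beta}\cdot n\int_0^1x^{n-1}f(x)\,\d x .$$
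Finite signed measures on $[0,1]$ are determined by their moments. Hence $u(\d x)=-cf'(x)\d x$ for some $c>0$. If $\beta>1$, then $f$ increases near $0$, which is impossible. If $\beta\leq1$, then $-f'(x)\d x=\Gamma(1+\beta)u_{\beta,\beta}(\d x)$.\cq

From now on we multiply distances by a constant so that $u=u_{\beta,\beta}$. Put $p=1/\beta-1\geq0$. By scaling, in the tree $(y+x)\odot\TT$, the cuts leaving mass $x$ above and $y$ below have intensity $\phi(y,x)\d x$, where
\begin{equation}\label{phi}
\phi(y,x)=\frac{1}{\Gamma(\beta)}\Big(\frac{xy}{x+y}\Big)^{\beta-1}\psi(y,x),\qquad\psi(y,x)=1+\frac{py}{x}.
\end{equation}

\subsection{Several cuts}

Points $v_1,\ldots,v_j$ in general position divide the tree into $j+1$ parts. Part $0$ contains the root and part $i$ lies just above $v_i$. Declaring the part just below $v_i$ to be the parent of part $i$ defines a rooted tree $\tau$ on $\{0,\ldots,j\}$. Let ${\bf y}=(y_0,\ldots,y_j)$ be the masses of the parts. For the tree $a\odot\TT$, we consider the distribution of ${\bf y}$ under $E\int\ell^{\otimes j}$, restricted to the configurations with a given $\tau$. We allow any finite set of labels.

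If $\tau'$ and $\tau''$ have disjoint sets of vertices and $i\in\tau'$, let $\tau'\circ_i\tau''$ be obtained by making the root of $\tau''$ a child of $i$. If $\sigma$ is a fringe subtree of $\tau$, let $\tau/\sigma$ be obtained by collapsing $\sigma$ to a leaf that carries its total mass.

\begin{lmm}\label{several}
This distribution has a density $c_\tau({\bf y})$ with respect to $\d y_1\ldots\d y_j$ on the simplex $\sum y_i=a$. The function $c_\tau$ is continuous on $(0,\infty)^{j+1}$, and depends only on $\tau$ and $\beta$. With $y'$ and $y''$ the total masses of $\tau'$ and $\tau''$, one has
\begin{equation}\label{graft}
\sum_{i\in\tau'}c_{\tau'\circ_i\tau''}=\phi(y',y'')\,c_{\tau'}\,c_{\tau''}.
\end{equation}
Moreover $c_\tau=c_{\tau/\sigma}\,c_\sigma$ for every fringe subtree $\sigma$ of $\tau$.
\end{lmm}

\proof
We first check that, for almost every $v$, the set $R_v$ is spanned by its mass up to an $\ell$-null set. A skeleton point $v'\in R_v$ with no mass of $R_v$ above it must be an ancestor of $v$ with $x_{v'}=x_v$. By Lemma \ref{one} applied at $v'$, the expected $\ell^{\otimes2}$-measure of such pairs is zero, because $u(\{1\})=0$.

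Now let $v$ be the cut below the root of $\tau''$. The other cuts form $\tau'$ in $R_v$ and $\tau''$ in $\TT_v$ if and only if the whole configuration forms $\tau'\circ_i\tau''$ for some $i\in\tau'$. So Lemma \ref{one} gives (\ref{graft}) as an identity between non-negative measures. For a single vertex $c_\tau=1$, and every larger tree appears on the left of some identity (\ref{graft}). The existence of densities follows by induction on the size.

Given $\tau$, let $\tau''$ be the fringe subtree at a child of the root, and $\tau'$ the rest. In (\ref{graft}), the term where $i$ is the root is $c_\tau$. The other trees on the left have a root of smaller degree. By induction on the size, and then on the degree of the root, $c_\tau$ is a continuous function determined by $\phi$.

For the last claim, put $\Delta(\tau,\sigma)=c_\tau-c_{\tau/\sigma}c_\sigma$, which vanishes if $\sigma=\tau$. Otherwise choose $\tau''$ as above and containing $\sigma$. From (\ref{graft}), subtract $c_\sigma$ times the same identity written for $\tau'$ and $\tau''/\sigma$. This gives
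$$\sum_{i\in\tau'}\Delta(\tau'\circ_i\tau'',\sigma)=\phi(y',y'')\,c_{\tau'}\,\Delta(\tau'',\sigma).$$
The same double induction shows that $\Delta=0$.\cq

\begin{lmm}\label{integer}
The number $p=1/\beta-1$ is an integer.
\end{lmm}

\proof
Take for $\tau$ the star whose root has mass $y$ and whose $j$ leaves have masses $x_1,\ldots,x_j$. Put $s=x_1+\ldots+x_j$ and write
$$c_\tau=\Gamma(\beta)^{-j}\Big(\frac{yx_1\cdots x_j}{y+s}\Big)^{\beta-1}Q_j(y;x_1,\ldots,x_j).$$
The function $Q_j$ is non-negative on $(0,\infty)^{j+1}$, and $Q_1=\psi$. Apply (\ref{graft}) with $\tau'$ this star and $\tau''$ a single vertex of mass $x$. Grafting on the root gives the star with $j+1$ leaves. Grafting on leaf $i$ gives a tree whose density factorizes, by the last claim of Lemma \ref{several}. With (\ref{phi}) we obtain
\begin{equation}\label{star}
Q_{j+1}(y;x_1,\ldots,x_j,x)=\psi(y+s,x)\,Q_j(y;x_1,\ldots,x_j)-\sum_{i=1}^j\psi(x_i,x)\,Q_j(y;\ldots,x_i+x,\ldots).
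\end{equation}
So $Q_j$ is a polynomial in $y$. Let $(p)_j=p(p-1)\cdots(p-j+1)$. We claim that for $j\geq2$, as $y\to0$,
\begin{equation}\label{lin}
Q_j=y\Big(\frac{(p)_j}{s}+(p)_{j-1}\sum_{l=1}^j\frac1{s-x_l}\Big)+O(y^2).
\end{equation}
For $j=2$, expanding (\ref{star}) gives a zero constant term and the linear coefficient $p/x_1+p/x_2+p(p-1)/(x_1+x_2)$, as claimed. For $j\geq2$, the constant term stays zero, and the linear coefficient obeys (\ref{star}) with $\psi(s,x)$ in place of $\psi(y+s,x)$. Under this operation $1/s$ becomes
$$\frac{x+ps}{xs}-\frac{jx+ps}{x(s+x)}=\frac1s+\frac{p-j}{s+x}.$$
With $b=s-x_l$, the term $1/b$ becomes
$$\frac{\psi(s,x)-\psi(x_l,x)}{b}-\frac{(j-1)x+pb}{x(b+x)}=\frac{p-j+1}{b+x}.$$
Multiplying by $(p)_j$ and $(p)_{j-1}$ respectively and adding up gives (\ref{lin}) for $j+1$.

At $x_1=\ldots=x_j=1$, the coefficient of $y$ in (\ref{lin}) is
$$(p)_{j-1}\Big(\frac{p+1}{j}+\frac1{j-1}\Big).$$
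It must be non-negative, so $(p)_{j-1}\geq0$ for every $j\geq2$. If $p$ were not an integer, this would fail for $j=\lfloor p\rfloor+3$.\cq

\subsection{Proof of Theorem \ref{T2}}

By Lemmas \ref{ulaw} and \ref{integer}, $\beta=1/k$ for an integer $k\geq1$. It remains to show that, once $u$ is normalized, $\beta$ determines the law of $\TT$.

Fix $n$. For a non-empty set $I\subset\{1,\ldots,n\}$, let
$$X_I=\ell\big\{v:\{i\leq n:U_i\in\TT_v\}=I\big\}.$$
Then $d(\rho,U_i\wedge U_j)$ is the sum of the $X_I$ over the sets $I$ containing $i$ and $j$. So the laws of the vectors $(X_I)$, as $n$ varies, determine the law of $\TT$.

The moment $E[X_{I_1}\cdots X_{I_j}]$ is the integral, under $E\int\ell^{\otimes j}$, of the probability that the sample points above $v_l$ are those of $I_l$ for every $l$. Given $\tau$, this probability is a polynomial in the masses ${\bf y}$ that does not depend on $\TT$. By Lemma \ref{several}, the moment depends only on $\beta$.

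These moments determine the law. Indeed (\ref{two}) and the bound $1-(1-x)^q\leq qx$ give $E[L^{j+1}]\leq(j+1)E[L]E[L^j]$. So $L$ has a finite exponential moment, and the same holds for each $X_I$, which is at most $d(\rho,U_i)$ for $i\in I$.

Finally, $\TT_{k,1/k}$ satisfies the hypotheses of Theorem \ref{T2} with $\beta=1/k$. This is Theorem \ref{T1} for $k\geq2$, and it is immediate for the segment. Hence $\TT$ has the law of $\TT_{k,1/k}$, up to a constant factor on distances.\cq

\end{document}
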